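\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sign}{Sign}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\Harm}{\mathcal H}
\newcommand{\pa}{\partial}

\title[Higher signatures without a spectral gap]{Higher signatures for proper actions of Lie groups:\\ manifolds with boundary without a spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

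\begin{document}

\begin{abstract}
Let $G$ be a Lie group with finitely many components, $K$ a maximal compact subgroup, and $M$ an even dimensional oriented manifold with boundary on which $G$ acts properly and cocompactly. We construct an Atiyah-Patodi-Singer signature class in $K_0(C^*_rG)$ with no spectral assumption on $\pa M$ and no further assumption on $G$. We then compute it: it is the signature class of $G/K$ twisted by an intersection form on the ordinary cohomology of $M$. Novikov additivity, cut-and-paste invariance and homotopy invariance follow. For connected $G$, the homotopy equivalences need be neither equivariant nor proper. For linear groups and for semisimple groups with finite centre, we show that the middle-degree invertibility assumption used in earlier work is a condition on the Betti numbers of $\pa M$, and that under this condition our class is the one proposed by Piazza and Posthuma.
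\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $G$ be a Lie group with $|\pi_0(G)|<\infty$. In this article a \emph{$G$-proper manifold} is an oriented manifold with a smooth, proper, cocompact, orientation preserving action of $G$. If $Z$ is such a manifold, even dimensional and without boundary, its signature operator has an index class $\Sign(Z)\in K_0(C^*_rG)$. Fukumoto \cite{Fu} proved that this class is a $G$-homotopy invariant. Piazza and Posthuma \cite{PP1} extracted from it the higher signatures
$$\sigma(Z;\varphi)=\int_Z\chi\,L(Z)\wedge\omega_\varphi,\qquad[\varphi]\in H^*_{\rm diff}(G),$$
when $G$ has the Rapid Decay property and $G/K$ is nonpositively curved.

In \cite{PP2} they proved a higher Atiyah-Patodi-Singer theorem for operators that are invertible on the boundary. The signature operator is rarely of this kind. In the last section of that article they outlined a program for it, on a $G$-proper manifold $M$ of dimension $2k$, under the hypothesis
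\begin{equation}\label{gap}
\text{the Hodge Laplacian of $\pa M$ is $L^2$-invertible in degree $k$.}
\end{equation}
The program consists in defining a perturbed index class $\Ind(D,\mathcal I)$, proving its homotopy invariance and an index formula, and deducing cut-and-paste invariance along hypersurfaces that satisfy \eqref{gap}. The same hypothesis underlies the delocalized signatures of Piazza, Posthuma, Song and Tang \cite{PPST}. It comes from the theory of Galois coverings \cite{LLP,LLK,LP,Wahl}, where some such restriction is unavoidable because Novikov additivity fails.

\medskip
{\it We show here that for almost connected groups no restriction is needed, and that the signature class can be computed completely.}

\medskip
Let $K$ be a maximal compact subgroup, $X=G/K$ and $d=\dim X$. Fix an orientation of $X$. By Abels' theorem, $M=G\times_KS$ for a compact $K$-manifold $S$ of dimension $s=2k-d$. The class $[S]\in H_s(M,\pa M)$ does not depend on the slice. If $s=2m$, cup product followed by evaluation on $[S]$ gives a nondegenerate hermitian form on the finite dimensional space
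$$\widehat H(M):=\im\big(H^m(M,\pa M;\CC)\to H^m(M;\CC)\big).$$
The finite group $\pi_0(G)$ acts on this space. Twisting the signature operator of $X$ by it we get a class $\Sign(X;\widehat H(M))\in K_0(C^*_rG)$.

\begin{theorem}\label{main}
Let $G$ be any Lie group with finitely many components and $M$ any even dimensional $G$-proper manifold with boundary. The signature operator of $M$ has an Atiyah-Patodi-Singer index class $\Sign(M,\pa M)\in K_0(C^*_rG)$, constructed in Definition \ref{def:sign}, with the following properties.
\begin{enumerate}
\item It is independent of all choices, and it equals $\Sign(M)$ if $\pa M=\emptyset$.
\item It vanishes if $d$ is odd. If $d$ is even, then
\begin{equation}\label{formula}
\Sign(M,\pa M)=\Sign(X;\widehat H(M)).
\end{equation}
For connected $G$ this reads $\Sign(M,\pa M)=\sign(S,\pa S)\cdot\Sign(X)$.
\item It is invariant under orientation preserving $G$-homotopy equivalences of pairs. More generally, it is invariant under any homotopy equivalence of pairs, not necessarily equivariant or proper, which preserves $[S]$ and commutes with the action of $\pi_0(G)$ on cohomology.
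\item If a $G$-proper manifold $Z$ without boundary is cut along an invariant hypersurface into $M_+$ and $M_-$, then
$$\Sign(Z)=\Sign(M_+,\pa M_+)+\Sign(M_-,\pa M_-).$$
In particular $\Sign(Z)$ is a cut-and-paste invariant.
\end{enumerate}
\end{theorem}

These are identities in $K$-theory, so they pass to every numerical invariant of the index class, whether it comes from a group cocycle or from an orbital integral. For connected $G$, all these invariants are fixed multiples of the single integer $\sign(S,\pa S)$.

Our second result describes \eqref{gap} topologically and compares the two classes. Its hypothesis holds if the identity component of $G$ is linear, or semisimple with finite centre.

\begin{theorem}\label{second}
Assume that some closed subgroup of $G$ acts simply transitively on $X$.
\begin{enumerate}
\item Condition \eqref{gap} holds if and only if the Laplacian of $X$ is invertible in degree $k-j$ for every $j$ with $H^j(\pa M;\CC)\ne0$. For $G$ connected semisimple with finite centre, this means
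$$H^j(\pa M;\CC)=0\quad\text{whenever}\quad|2j-s|\le\rank G-\rank K,$$
where $\rank$ is the complex rank.
\item If \eqref{gap} holds, then $\Ind(D,\mathcal I)=\Sign(M,\pa M)$ for every invariant metric of product type near the boundary.
\end{enumerate}
\end{theorem}

The construction rests on a change of grading. The perturbations of \cite{LP,PP2} separate forms of low and high \emph{total} degree, and this requires a gap in the middle degree. But $\pa M$ fibres over $X$ with compact fibre $\pa S$. We separate instead the fibrewise harmonic forms of low and high \emph{fibre} degree. The only gap this requires is that of the Laplacian of a compact manifold. The resulting operator is, up to a small curvature term, a sum of two anticommuting operators, and its index can be read off from a weighted de Rham complex on the slice.

Several ingredients are due to others. Wahl \cite{Wahl} allowed general involutions in the boundary conditions of Leichtnam and Piazza \cite{LP} in order to prove a product formula, and our comparison of two involutions adapts her idea. The rescaling is the usual adiabatic one; see Dai \cite{Dai}. For $\pa M=\emptyset$, formula \eqref{formula} is an analogue of the Chern-Hirzebruch-Serre theorem \cite{CHS}. In that case it belongs with the results obtained by induction from a slice by Hochs and Mathai \cite{HM} for the $\widehat A$-genus and by Han and Mathai \cite{HaM} for elliptic genera. What is new here is the unconditional theory with boundary, together with Theorem \ref{second}.

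Two questions are left open. We do not prove that the heat kernel integral defining the higher eta invariant of \cite{PP2} converges in the absence of a gap. We also do not know whether Theorem \ref{second}(2) holds for every nonlinear group.

\medskip\noindent
{\bf Plan of the article.} Section \ref{sec:geom} deals with slices and with the metrics adapted to them. Section \ref{sec:index} sets up the perturbed index classes. In Section \ref{sec:sign} we construct the signature class and compute it. Theorem \ref{second} is proved in Section \ref{sec:compare}. Section \ref{sec:higher} contains the proof of additivity and the consequences for higher signatures. Two standard analytic facts are proved in the Appendix.

\section{Geometric preliminaries}\label{sec:geom}

\subsection{Slices and the intersection form}
Put $F=\pi_0(G)=\pi_0(K)$ and let $\varepsilon:F\to\{\pm1\}$ be the orientation character of $X\cong\RR^d$. Let $M$ be a $G$-proper manifold of dimension $2k$, with an invariant collar of $Y=\pa M$.

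Abels' theorem \cite{Ab}, applied to the double of $M$, gives a smooth $G$-map $f:M\to X$. Composing with a map that collapses a smaller collar, we can make $f$ independent of the normal variable near $Y$. By equivariance, $f$ and $f|_Y$ are submersions. With $S=f^{-1}(eK)$ and $N=\pa S$ we have
$$M=G\times_KS,\qquad Y=G\times_KN .$$
We orient $S$ so that $TM=f^*TX\oplus TS$ as oriented bundles along $S$. Then $K$ acts on this orientation through $\varepsilon$.

Since $X$ is contractible, $(S,N)\hookrightarrow(M,Y)$ is a homotopy equivalence. The class $[S]\in H_s(M,Y)$ is Poincar\'e dual to the pull-back under $f$ of the generator of $H^d_c(X)$. Any two $G$-maps $M\to X$ are $G$-homotopic \cite{BCH}, and such a homotopy is proper by cocompactness. So $[S]$ does not depend on $f$. For the same reason it is preserved by orientation preserving $G$-homotopy equivalences of pairs.

Suppose $s=2m$. By Lefschetz duality on $S$, the formula
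$$q(a,b)=i^{m^2}\langle a\cup\bar b,[S]\rangle,\qquad a,b\in H^m(M,Y;\CC),$$
induces a nondegenerate hermitian form on $\widehat H(M)$. Its signature is the usual signature $\sign(S,\pa S)$, which is $0$ if $m$ is odd. The group $G$ acts on cohomology through $F$, and
\begin{equation}\label{epsform}
q(ga,gb)=\varepsilon(g)\,q(a,b).
\end{equation}

\subsection{Metrics adapted to a slice}
For a covector $e$ write $c(e)=e\wedge-\iota_e$ and $\hat c(e)=e\wedge+\iota_e$. On an oriented Riemannian manifold of dimension $n=2l$ or $n=2l-1$ we put
$$\tau=i^lc(e_1)\cdots c(e_n),$$
where $e_1,\dots,e_n$ is an oriented orthonormal coframe. This is a self-adjoint involution, equal in each degree to a constant times the Hodge star. It anticommutes with $d+d^*$ if $n$ is even and commutes with it if $n$ is odd. For even $n$, the signature operator is $d+d^*$ graded by $\tau$.

Choose a $K$-invariant complement $\mathfrak p$ of $\mathfrak k$ in $\mathfrak g$ and a $K$-invariant inner product on it. These define an invariant metric $g_X$ on $X$ and an invariant connection on $G\to X$, hence a horizontal distribution for $f$. Choose a $K$-invariant metric $g_S$ on $S$, of product type near $N$, and set
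$$g_u=u^{-2}f^*g_X\oplus g_S,\qquad u>0 .$$
These metrics are invariant and of product type near $Y$.

Forms on $M$ are forms on $X$ with values in the bundle $G\times_K\Omega^*(S)$. They have a bidegree $(p,j)$, where $p$ is the horizontal degree and $j$ the fibre degree. A $K$-equivariant operator $T$ on $\Omega^*(S)$, of parity $|T|$ with respect to the form degree, acts on $\Omega^*(M)$ as $(-1)^{p|T|}\otimes T$. We call such an operator \emph{fibrewise} and still denote it by $T$. An example is $D_S=d_S+d_S^*$.

Let $d_H$ be the covariant exterior derivative of $G\times_K\Omega^*(S)$, and $D_H=d_H+d_H^*$, with the adjoint taken for $g_1$. The connection is unitary and fibrewise operators are parallel. Therefore
\begin{equation}\label{supercommute}
D_HT=(-1)^{|T|}\,TD_H\qquad\text{for every fibrewise operator }T.
\end{equation}

\begin{lemma}\label{split}
There is a unitary identification of the $L^2$-forms for $g_u$ with those for $g_1$, preserving bidegrees, under which $\tau$ is independent of $u$ and $d+d^*$ becomes
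$$D_u=D_S+uD_H+u^2R .$$
Here $R$ is an invariant self-adjoint bundle endomorphism independent of $u$, and $\tau$ anticommutes with each summand. In the same way the operator $d+d^*$ of $Y$ becomes $D_N+uD_H+u^2R_Y$, and $\tau_Y$ commutes with each summand.
\end{lemma}

\begin{proof}
We have $d=d_S+d_H+d_2$, where $d_2$ is contraction with the curvature of the horizontal distribution, a tensor of bidegree $(2,-1)$; see \cite[Proposition 10.1]{BGV}. Multiplication by $u^{p-d/2}$ in bidegree $(p,j)$ is the required unitary. Up to a constant it is induced by an isometry of cotangent bundles, so it intertwines the involutions $\tau$. It conjugates $d$ to $d_S+ud_H+u^2d_2$, and we put $R=d_2+d_2^*$. Finally, $\tau$ anticommutes with $D_u$ for all $u$, hence with the coefficient of each power of $u$. The proof for $Y$ is identical.
\end{proof}

\section{Perturbed Atiyah-Patodi-Singer index classes}\label{sec:index}

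\subsection{Hilbert modules}
Let $\widehat M=M\cup_Y([0,\infty)\times Y)$, with cylindrical coordinate $r$ extended by $0$ on $M$. Let $Z$ be $\widehat M$ or a cocompact proper $G$-manifold without boundary. We denote by $\E(Z)$ the Hilbert $C^*_rG$-module obtained by completing the compactly supported forms. We use the following standard facts; see \cite{Ka2} and \cite[Section 4]{PP2}.
\begin{itemize}
\item The operator $D=d+d^*$ is self-adjoint and regular on $\E(Z)$. If $\psi$ is an invariant function with cocompact support, then $\psi(D\pm i)^{-1}$ is compact.
\item We have $\E(Z)\otimes_{C^*_rG}L^2(G)=L^2\Omega^*(Z)$, and the adjointable operators act faithfully on this space. So invertibility can be checked on $L^2$-forms.
\item If $Z=G\times_KZ_0$, then $\E(Z)=(C^*_rG\otimes\Lambda^*\mathfrak p^*\otimes L^2\Omega^*(Z_0))^K$. So bounded fibrewise operators are adjointable.
\end{itemize}

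We shall also use the following vanishing criterion. Let $\D$ be an odd self-adjoint Fredholm operator on a module graded by $\tau$.
\begin{equation}\label{vanish}
\parbox{0.82\textwidth}{If a self-adjoint involution $\kappa$ commutes with $\D$ and anticommutes with $\tau$, then $\Ind\D=0$.}
\end{equation}
Indeed, $i\kappa\tau$ is an odd self-adjoint involution anticommuting with $\D$, so that $(\D+it\kappa\tau)^2=\D^2+t^2$. This is a homotopy from $\D$ to an invertible operator.

\subsection{The signature operator on the cylinder}
Orient $Y$ so that $\tau=c(dr)\tau_Y$ on the cylinder. There $D=c(dr)\pa_r+D_Y$. We put
$$B=\tau_YD_Y .$$
The maps $\alpha\mapsto(1+\tau)\alpha/\sqrt2$ and $\alpha\mapsto-(1-\tau)\tau_Y\alpha/\sqrt2$ identify $\Lambda^*T^*Y$ with the $+1$ and $-1$ eigenbundles of $\tau$. For a tangential form $\alpha$ we have $dr\wedge\alpha=\tau\tau_Y\alpha$. Hence
$$D(1+\tau)\alpha=(1-\tau)(dr\wedge\pa_r\alpha+D_Y\alpha)=-(1-\tau)\tau_Y(\pa_r-B)\alpha ,$$
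that is, $D^+=\pa_r-B$.

Let $Q$ be a degree preserving self-adjoint operator on $\Omega^*(Y)$ that anticommutes with $\tau_Y$, extended to the cylinder so as to commute with $dr\wedge$. Then $\hat c(dr)Q$ is self-adjoint and anticommutes with $\tau$, and the same computation gives
\begin{equation}\label{witten}
(D-\hat c(dr)Q)^+=\pa_r-(B+Q).
\end{equation}

A \emph{trivializing operator} is a bounded self-adjoint operator $C$ on $\E(Y)$ such that $B+C$ is invertible. A \emph{lift} of $C$ is a bounded self-adjoint operator $P$ on $\E(\widehat M)$ which anticommutes with $\tau$, commutes with the functions of $r$, and satisfies $(D+P)^+=\pa_r-(B+C)$ for $r\ge1$. Lifts are obtained by cutting off with a smooth function $\rho(r)\ge0$ equal to $0$ near $r=0$ and to $1$ for $r\ge1$. We fix such a $\rho$.

\begin{proposition}\label{fredholm}
The operator $D+P$ is Fredholm, and its index
$$\Ind(D,C)\in K_0(C^*_rG)$$
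does not depend on the lift. The index is constant along a smooth path of invariant metrics, of product type near $Y$, together with a norm continuous path of trivializing operators.
\end{proposition}

Statements of this kind are well known; compare \cite{Wahl,PPST} and \cite[Example 10.20]{DGM}. We give a proof in the Appendix.

\subsection{Twisted signature classes of $G/K$}
Suppose that $d$ is even. An \emph{$\varepsilon$-form} is a finite dimensional representation $H$ of $F$ with a nondegenerate hermitian form $q$ satisfying \eqref{epsform}. Call an $F$-invariant inner product on $H$ \emph{compatible} if $q(a,b)=\langle a,\beta b\rangle$ with $\beta^2=1$.

For an arbitrary invariant inner product write $q(a,b)=\langle a,Ab\rangle$. Then $gAg^{-1}=\varepsilon(g)A$, so $|A|$ is invariant and $\langle a,|A|b\rangle$ is compatible. Thus the compatible inner products form a retract of a convex set, and in particular a nonempty connected set.

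Given one of them, both $\beta$ and $\tau_X$ transform by $\varepsilon$. So $\tau_X\otimes\beta$ is a $G$-invariant grading of $\Lambda^*T^*X\otimes H$. We define
$$\Sign(X;H):=\Ind\big((d+d^*)\otimes1_H\big)\in K_0(C^*_rG)$$
using this grading. By homotopy invariance this class depends only on the isomorphism class of the $\varepsilon$-form. It is additive under orthogonal sums. If $F$ is trivial, it equals $\sign(q)\cdot\Sign(X)$.

\section{The signature class and its computation}\label{sec:sign}

\subsection{A trivializing operator that always exists}
Let $\Harm^*$ be the space of harmonic forms on the closed manifold $N$, and $\Pi$ the orthogonal projection onto it. Fix $\lambda>0$ with $D_N^2\ge\lambda^2(1-\Pi)$. Define an operator $J$ on $\Omega^*(N)$ by $J=0$ on $\ker\Pi$ and
$$J=-1\ \text{ on }\Harm^j\text{ for }2j<s-1,\qquad J=+1\ \text{ on }\Harm^j\text{ for }2j>s-1 .$$
If $s-1=2l$ is even, we must also define $J$ on $\Harm^l$. The image $\Lambda$ of $H^l(S)$ in $H^l(N)=\Harm^l$ is a $K$-invariant Lagrangian subspace, so $\Harm^l$ is the orthogonal sum of $\Lambda$ and $*\Lambda$. We put $J=-1$ on $\Lambda$ and $J=+1$ on $*\Lambda$.

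In all cases $J$ is self-adjoint, $K$-equivariant and degree preserving, and it anticommutes with the Hodge star of $N$. Regard it as a fibrewise operator on $Y$. In each bidegree, $\tau_Y$ is a constant times $*_X\otimes*_N$. Together with \eqref{supercommute} this gives
\begin{equation}\label{relations}
J^2=\Pi,\qquad JD_N=D_NJ=0,\qquad JD_H=D_HJ,\qquad J\tau_Y=-\tau_YJ .
\end{equation}

By Lemma \ref{split}, the boundary operator for $g_u$ is
$$B_u=B_u^0+u^2\tau_YR_Y,\qquad B^0_u:=\tau_Y(D_N+uD_H).$$

\begin{lemma}\label{invertible}
Let $t,u>0$ satisfy $u^2\|R_Y\|<\min(t,\lambda)$. Then
$$B_u^0+\theta u^2\tau_YR_Y+tJ$$
is invertible for every $\theta\in[0,1]$.
\end{lemma}

\begin{proof}
By \eqref{relations}, $J$ anticommutes with $B^0_u$. By \eqref{supercommute}, $D_N$ anticommutes with $D_H$. Hence
$$(B^0_u+tJ)^2=D_N^2+u^2D_H^2+t^2\Pi\ \ge\ \min(t,\lambda)^2 .$$
The remaining term has norm less than $\min(t,\lambda)$.
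\end{proof}

\begin{definition}\label{def:sign}
For $t,u$ as in Lemma \ref{invertible} we set
$$\Sign(M,\pa M):=\Ind(D_u,tJ)\in K_0(C^*_rG).$$
\end{definition}

Independence of the choices will follow from the computation of this class.

\subsection{A weighted de Rham complex on the slice}
Let $\widehat S$ be $S$ with the cylinder $[0,\infty)\times N$ attached. On its forms consider
$$\delta=d_S-t\rho\,dr\wedge J,\qquad \D_S=\delta+\delta^*=D_S-t\rho\,\hat c(dr)J .$$

\begin{proposition}\label{slice}
The operator $\D_S$ is Fredholm on $L^2\Omega^*(\widehat S)$, and its kernel $V=\bigoplus_jV^j$ is graded by the degree of forms. If $s=2m$, then $V^m$ is the space of $L^2$-harmonic $m$-forms on $\widehat S$.
\end{proposition}

\begin{proof}
For $r\ge1$ we have $\D_S^2=-\pa_r^2+D_N^2+t^2\Pi\ge\min(t,\lambda)^2$, so $\D_S$ is Fredholm. From $Jd_N=d_NJ=0$ and $dr\wedge dr=0$ we get $\delta^2=0$. Hence $V=\ker\delta\cap\ker\delta^*$, and this space is graded.

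Let $s=2m$, and let $\omega$ be an $m$-form. On the cylinder write
$$\Pi\omega=\alpha(r)+dr\wedge\gamma(r),\qquad\alpha(r)\in\Harm^m,\quad\gamma(r)\in\Harm^{m-1}.$$
Since $\dim N=2m-1$, we have $J\alpha=\alpha$ and $J\gamma=-\gamma$. Therefore
$$\Pi\delta\omega=dr\wedge(\alpha'-t\rho\alpha),\qquad\Pi\delta^*\omega=-\gamma'+t\rho\gamma .$$
If $\omega\in V^m$, then $\|\alpha(r)\|$ and $\|\gamma(r)\|$ are nondecreasing and square integrable, so $\alpha=\gamma=0$. The perturbation then annihilates $\omega$, and $\omega$ is harmonic.

Conversely, an $L^2$-harmonic form is closed and coclosed. Its components $\alpha$ and $\gamma$ are then constant, hence zero, and the form lies in $V^m$.
\end{proof}

We recall a result of Atiyah, Patodi and Singer \cite[Proposition 4.9 and the proof of Theorem 4.14]{APS}. Taking cohomology classes identifies the $L^2$-harmonic forms on $\widehat S$ with the image of $H^*(S,N)$ in $H^*(S)$. In the middle degree it identifies $\int\omega\wedge\omega'$ with the intersection form.

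On $m$-forms $\tau_S=i^{m^2}*$, and so $\langle\omega,\tau_S\omega'\rangle=i^{m^2}\int\omega\wedge\overline{\omega'}$. We obtain a $K$-equivariant isomorphism
\begin{equation}\label{aps}
V^m\cong\widehat H(M),
\end{equation}
under which the $L^2$ inner product is compatible and $\beta=\tau_S$.

\subsection{Proof of Theorem \ref{main}, parts (1)--(3)}
By Lemma \ref{invertible} and Proposition \ref{fredholm},
$$\Ind(D_u,tJ)=\Ind(D_u,\,tJ-u^2\tau_YR_Y).$$
By \eqref{witten}, the trivializing operator on the right has the lift $-u^2R-t\rho\,\hat c(dr)J$. So $\Sign(M,\pa M)$ is the index of
$$\D=\D_S+uD_H\qquad\text{on }\widehat M=G\times_K\widehat S,$$
where $\D_S$ acts fibrewise. The two summands anticommute with $\tau$, and by \eqref{supercommute} they anticommute with each other.

Let $p_V$ be the fibrewise orthogonal projection onto $V$. It commutes with $\tau$ and with $\D$. These relations can be checked on the $K$-averages of elements of $C_c^\infty(G)\otimes\Lambda^*\mathfrak p^*\otimes\bigcap_n\operatorname{dom}\D_S^n$, which form a core preserved by $p_V$. Since $\D_S$ is Fredholm on $\widehat S$, there is $\mu>0$ with
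$$\D^2=\D_S^2+u^2D_H^2\ \ge\ \mu^2(1-p_V).$$
Thus only the range of $p_V$ contributes to the index. There $\D=uD_H$, and $D_H$ is the de Rham operator of $X$ with coefficients in the finite rank bundle $G\times_KV$.

On the part coming from $\bigoplus_{2j\ne s}V^j$, let $\kappa$ be multiplication by the sign of $2j-s$. It commutes with $D_H$. It anticommutes with $\tau$, which changes $j$ into $s-j$. By \eqref{vanish} this part has index zero.

If $d$ is odd, then $s$ is odd and nothing is left, so $\Sign(M,\pa M)=0$.

If $d$ is even, then $s=2m$ and we are left with $V^m$. By \eqref{aps}, $K$ acts on $V^m$ through $F$. So $G\times_KV^m$ is the trivial flat bundle $X\times\widehat H(M)$, with the diagonal action of $G$. The grading is $\tau_X\otimes\tau_S=\tau_X\otimes\beta$. This proves \eqref{formula}, and hence (2).

The answer depends only on the $\varepsilon$-form $\widehat H(M)$, so it does not depend on the choices. If $\pa M=\emptyset$ there is no perturbation, and $\Ind(D_u)=\Sign(M)$. This proves (1).

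A homotopy equivalence as in (3) induces an isomorphism of $\varepsilon$-forms. By Section \ref{sec:geom}, orientation preserving $G$-homotopy equivalences are of this kind. This proves (3).\qed

\section{Comparison with the middle-degree assumption}\label{sec:compare}

\subsection{The class $\Ind(D,\mathcal I)$}
Let $I$ be the involution of $\Lambda^*T^*Y$ equal to $-1$ in degrees $\le k-1$ and to $+1$ in degrees $\ge k$. It anticommutes with $\tau_Y$, so
$$A:=iI\tau_Y$$
is a self-adjoint involution. Let $p_U$ be the projection onto
$$U=\overline{d\,\Omega^{k-1}_{L^2}(Y)}\oplus\overline{d^*\Omega^k_{L^2}(Y)} .$$
Under \eqref{gap} it is adjointable, being $d^*d\Delta^{-1}$ in degree $k-1$ and $dd^*\Delta^{-1}$ in degree $k$. Put $\mathcal I=I(1-p_U)$. The class proposed in \cite[Section 8]{PP2}, following \cite{LP,Wahl}, is
$$\Ind(D,\mathcal I):=\Ind\big(D,\,i\mathcal I\tau_Y\big)=\Ind\big(D,\,A(1-p_U)\big).$$

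\begin{lemma}\label{middle}
Suppose $D_Y^2\ge c^2>0$ in degree $k$. For $0\le a\le c/2$ and $b\ge0$ we have
$$\big|B+aAp_U+bA(1-p_U)\big|\ \ge\ \min(c/2,b).$$
In particular $|B+aA|\ge a$ for $0\le a\le c/2$.
\end{lemma}

\begin{proof}
Conjugating by $\tau_Y$, we see that $D_Y^2\ge c^2$ also in degree $k-1$. Let $D_{\rm mid}=\frac12(D_Y-ID_YI)$, the part of $D_Y$ acting between degrees $k-1$ and $k$. It commutes with $\tau_Y$ and anticommutes with $I$, and $U$ is the closure of its range. Since $d^2=0$, the operator $D_Y-D_{\rm mid}$ vanishes on $U$. So $D_Y$, $I$ and $\tau_Y$ preserve $U$ and $U^\perp$.

On $U$, the operator $D_Y$ anticommutes with $I$, and $|B+aA|\ge c-a\ge c/2$. On $U^\perp$, it commutes with $I$. There $B$ anticommutes with $A$, and $(B+bA)^2=D_Y^2+b^2$.
\end{proof}

The proof uses only that $(\Omega^*(Y),d)$ is a Hilbert complex with a self-adjoint involution that commutes with $d+d^*$ and sends degree $p$ to degree $2k-1-p$. We shall apply it to a second such complex below.

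\begin{corollary}\label{local}
Condition \eqref{gap} does not depend on the invariant metric. If it holds, with $D_Y^2\ge c^2$ in degree $k$, then $\Ind(D,\mathcal I)=\Ind(D,tA)$ for $0<t\le c/2$. This class is the same for all invariant metrics of product type in a given collar.
\end{corollary}

\begin{proof}
For the equality, move $(a,b)$ linearly from $(0,1)$ to $(t,t)$ in Lemma \ref{middle}.

By cocompactness, the metrics on the segment between two invariant metrics are uniformly bi-Lipschitz equivalent. By Lemma \ref{bilip}, condition \eqref{gap} holds either for none of them or for all of them with a common constant. In the second case one small $t$ works along the whole segment, and Proposition \ref{fredholm} applies.
\end{proof}

\subsection{Rotating one involution into the other}
Consider the condition
\begin{equation}\label{e2}
\Delta_X\text{ is invertible in degree $k-j$ for every $j$ with }H^j(N;\CC)\ne0 ,
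\end{equation}
where degrees outside $[0,d]$ impose no restriction.

\begin{proposition}\label{compare}
Let $G$ be any Lie group with finitely many components. If \eqref{e2} holds, then \eqref{gap} holds and $\Ind(D,\mathcal I)=\Sign(M,\pa M)$.
\end{proposition}

\begin{proof}
Choose the slice using the collar of the given metric. By Corollary \ref{local} it suffices to treat $g_u$ for one value of $u$.

The identity component of $K$ acts trivially on $\Harm^*\cong H^*(N)$. So on the range of the fibrewise projection $\Pi$ we have $d_H^2=0$ and $D_H^2=\Delta_X\otimes1_{\Harm^*}$. By \eqref{e2}, there is $c>0$ with $D_H^2\ge c^2$ on the range of $\Pi$ in total degree $k$. Put $t=uc/4$ and take $u$ so small that
$$4t\le\lambda,\qquad u^2\|R_Y\|<t .$$
Then Lemma \ref{invertible} applies.

In degree $k$ we have $(D_N+uD_H)^2=D_N^2+u^2D_H^2\ge(4t)^2$. Adding the curvature term, we find $\|D_Y\omega\|\ge3t\|\omega\|$ for every $k$-form $\omega$. So \eqref{gap} holds, and Corollary \ref{local} gives $\Ind(D_u,\mathcal I)=\Ind(D_u,tA)$.

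It remains to join $tA$ to $tJ$ through trivializing operators. Let
$$C_\theta=t(\cos\theta\,A+\sin\theta\,J),\qquad0\le\theta\le\pi/2 .$$
The operators $B_u^0$, $A$ and $J$ commute with $\Pi$. On $\ker\Pi$ we have $J=0$ and $|B^0_u|\ge\lambda$, so that $|B^0_u+C_\theta|\ge\lambda-t\ge t$.

On the range of $\Pi$, the involution $J$ anticommutes with $B_u^0$. It commutes with $I$ and anticommutes with $\tau_Y$, so it anticommutes with $A$ as well. Hence
$$(B^0_u+C_\theta)^2=(B^0_u+t\cos\theta\,A)^2+t^2\sin^2\theta .$$
Lemma \ref{middle}, applied to the complex $(\im\Pi,\,ud_H)$, bounds the first term below by $t^2\cos^2\theta$.

Thus $|B^0_u+C_\theta|\ge t$ on the whole space. Since $\|B_u-B^0_u\|<t$, every $C_\theta$ is a trivializing operator for $B_u$. Proposition \ref{fredholm} now gives $\Ind(D_u,tA)=\Ind(D_u,tJ)$.
\end{proof}

\subsection{Proof of Theorem \ref{second}}
Let $G'\subset G$ be a closed subgroup acting simply transitively on $X$. The map $(g,x)\mapsto gx$ is then a diffeomorphism
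$$X\times N\cong G'\times N\longrightarrow Y .$$
The metric of $Y$ and the product metric of $X\times N$ are both $G'$-invariant. As $N$ is compact, they are bi-Lipschitz equivalent. By Lemma \ref{bilip}, we may test \eqref{gap} on the Riemannian product. There the spectrum in degree $k$ is
$$\bigcup_j\big(\operatorname{spec}\Delta_X^{(k-j)}+\operatorname{spec}\Delta_N^{(j)}\big).$$
This set misses $0$ exactly when \eqref{e2} holds. Since $H^*(N)=H^*(\pa M)$, we have proved the first assertion of (1). Part (2) follows from Proposition \ref{compare}.

Let $G$ be connected semisimple with finite centre. Then $0$ lies in the spectrum of $\Delta_X^{(p)}$ if and only if $|2p-d|\le\rank G-\rank K$. This is contained in Olbrich's computation of the $L^2$-Betti numbers and Novikov-Shubin invariants \cite[Theorem 1.1]{Ol}. For $p=k-j$ we have $2p-d=s-2j$, which gives the second assertion of (1).\qed

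\medskip
For $G$ semisimple with finite centre one can take $G'$ to be the solvable factor of an Iwasawa decomposition. A connected linear Lie group is the semidirect product of a simply connected solvable normal subgroup and a linear reductive group \cite[Chapter 16]{HN}. In that case one takes the product of the first with the solvable Iwasawa factor of the second.

\section{Higher signatures on $G$-proper manifolds with boundary}\label{sec:higher}

\subsection{Proof of Theorem \ref{main}, part (4)}
If $d$ is odd, all three classes vanish. Suppose $d$ is even. A $G$-map $Z\to X$ is a submersion on the invariant hypersurface, so its slice splits as $S=S_+\cup_NS_-$. We follow Novikov's argument, as given in \cite[Section 7]{AS}, and keep track of the action of $F$.

Let $H=H^m(S;\CC)$, and let $H_\pm\subset H$ be the image of $H^m(S_\pm,N)=H^m(S,S_\mp)$. By exactness, $H_\mp$ is the kernel of restriction to $S_\pm$. By Lefschetz duality, this kernel is the $q$-orthogonal complement of $H_\pm$. Hence $W=H_+\cap H_-$ is isotropic, its $q$-orthogonal complement is $H_++H_-$, and
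$$(H_++H_-)/W=H_+/W\oplus H_-/W\cong\widehat H(M_+)\oplus\widehat H(M_-)$$
as $\varepsilon$-forms.

Choose a compatible inner product on $H$. Then $W\perp\beta W$, and $W\oplus\beta W$ is stable under $F$ and $\beta$. Its orthogonal complement is isomorphic to $(H_++H_-)/W$ as an $\varepsilon$-form. On $W\oplus\beta W$, the involution $\kappa=1\oplus(-1)$ is $F$-invariant and anticommutes with $\beta$. So $\Sign(X;W\oplus\beta W)=0$ by \eqref{vanish}, and \eqref{formula} gives the additivity formula.

The right hand side of that formula does not involve the diffeomorphism used to glue $M_+$ to $M_-$. This is cut-and-paste invariance.\qed

\subsection{Numerical invariants}
Assume now that $G$ has the Rapid Decay property and that $X$ is nonpositively curved. Normalize $L$ to be the Atiyah-Singer form of the signature operator. By \cite{PP1}, each $[\varphi]\in H^{2*}_{\rm diff}(G)$ defines a homomorphism $\ell_\varphi:K_0(C^*_rG)\to\CC$ such that
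$$\ell_\varphi(\Sign Z)=\int_Z\chi\,L(Z)\wedge f^*\omega_\varphi=\sigma(Z;\varphi)$$
for every even dimensional $G$-proper manifold $Z$ without boundary. Here $\chi$ is a cut-off function, $f:Z\to X$ is a $G$-map, and $\omega_\varphi$ is the van Est form on $X$.

\begin{definition}
The \emph{higher signatures} of an even dimensional $G$-proper manifold with boundary are the numbers $\sigma(M,\pa M;\varphi):=\ell_\varphi(\Sign(M,\pa M))$.
\end{definition}

\begin{corollary}
The higher signatures are homotopy invariants in the sense of Theorem \ref{main}(3), and they are additive under cutting along any invariant hypersurface. The numbers $\sigma(Z;\varphi)$ are cut-and-paste invariants. If $G$ is connected and $d$ is even, then
$$\sigma(M,\pa M;\varphi)=\sign(S,\pa S)\int_X\chi\,L(X)\wedge\omega_\varphi .$$
\end{corollary}

\begin{proof}
Apply $\ell_\varphi$ to the identities of Theorem \ref{main}.
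\end{proof}

\begin{example}
Let $G$ be connected semisimple with finite centre, with $d$ even. Let $S$ be the complement in $\CC P^2$ of an open tubular neighbourhood of a circle, and let $M=X\times S$. Then $\pa S=S^1\times S^2$ has nonzero cohomology in degree $s/2=2$. By Theorem \ref{second}, condition \eqref{gap} fails for every invariant metric, so $\Ind(D,\mathcal I)$ is not defined. On the other hand $\Sign(M,\pa M)=\Sign(X)$. This class has infinite order, because $\sigma(X;\varphi)\ne0$ when $\omega_\varphi$ is the volume form.
\end{example}

\begin{example}
The finiteness of $\pi_0(G)$ cannot be dropped from Theorem \ref{main}(4); compare \cite{LLK}. Let $\ZZ^2$ act on $\RR^2$. The signature class is nonzero, since its higher signature for the generator of $H^2(\ZZ^2)$ is nonzero. Cut along $\frac12\ZZ\times\RR$, and reglue along $\ZZ\times\RR$ after a translation by one unit, so that each strip $[n,n+1]\times\RR$ closes up. The result is $\ZZ\times S^1\times\RR$. It bounds equivariantly, and so its signature class is zero.
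\end{example}

\appendix
\section{Two analytic facts}

\subsection{Proof of Proposition \ref{fredholm}}
Put $\D=D+P$. For $r\ge1$ it agrees with a translation invariant operator on $\RR\times Y$, whose square is $-\pa_r^2+(B+C)^2\ge c^2$ for some $c>0$.

Choose smooth functions $\phi_0,\phi_1$ of $r$ with $\phi_0^2+\phi_1^2=1$, such that $\phi_0$ has cocompact support and $\phi_1$ is supported in $r>1$. Since $P$ commutes with them, $[\D,\phi_i]=\phi_i'\,c(dr)$. For $\xi$ in the domain of $\D$ it follows that
$$\langle\D\xi,\D\xi\rangle+\sum_i\langle\phi_i'\xi,\phi_i'\xi\rangle=\sum_i\langle\D\phi_i\xi,\D\phi_i\xi\rangle\ \ge\ c^2\langle\phi_1\xi,\phi_1\xi\rangle .$$
So $\D^2+\psi\ge c^2$, where $\psi=c^2\phi_0^2+(\phi_0')^2+(\phi_1')^2$ has cocompact support.

If $h$ is real, continuous and supported in $[-c/2,c/2]$, we obtain
$$\tfrac34c^2\,h(\D)^2\le h(\D)\,\psi\,h(\D).$$
The right hand side is compact, and hence so is $h(\D)$. Thus $\D$ is Fredholm.

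Two lifts of $C$ differ by a bounded operator supported in $r\le1$. Such an operator is compact relative to $\D$, so the index does not depend on the lift.

For a path of metrics and trivializing operators, identify the modules by bundle isometries. The constant $c$ can be chosen uniformly along the path. The argument above then applies over $C([0,1],C^*_rG)$ and shows that the index is constant.\qed

\subsection{Bi-Lipschitz invariance of the gap}
The next lemma is standard; see \cite{Lott}.

\begin{lemma}\label{bilip}
Let $g$ and $g'$ be bi-Lipschitz equivalent complete metrics on a manifold. If $\Delta_g\ge c^2>0$ in degree $k$, then $\Delta_{g'}\ge(c')^2$ in degree $k$, where $c'>0$ depends only on $c$, the dimension and the bi-Lipschitz constant.
\end{lemma}

\begin{proof}
By the Hodge decomposition, $\Delta\ge c^2$ in degree $k$ if and only if the following holds. Every closed $L^2$-form $\omega$ of degree $k$, and every $\omega$ in the closure of the image of $d$ on $L^2$-forms of degree $k$, has an $L^2$-primitive of norm at most $\|\omega\|/c$. The two metrics define the same $L^2$ de Rham complex, with equivalent norms.
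\end{proof}

\end{document}
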